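\documentclass[12pt,a4paper]{amsart}
\usepackage[margin=25truemm]{geometry}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rema}[thm]{Remark}
\newcommand{\cB}{\mathcal B}
\newcommand{\cF}{\mathcal F}
\newcommand{\cM}{\mathcal M}
\newcommand{\cO}{\mathcal O}
\newcommand{\cT}{\mathcal T}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\sC}{\mathsf C}
\newcommand{\sE}{\mathsf E}
\newcommand{\sP}{\mathsf P}
\newcommand{\sQ}{\mathsf Q}
\newcommand{\sT}{\mathsf T}
\newcommand{\BS}{\mathbb B}
\newcommand{\K}{\mathbb K}
\newcommand{\V}{\mathbb V}
\newcommand{\Z}{\mathbb Z}
\newcommand{\ba}{\mathbf a}
\newcommand{\bb}{\mathbf b}
\newcommand{\gfrak}{\mathfrak g}
\newcommand{\kfrak}{\mathfrak k}
\newcommand{\pfrak}{\mathfrak p}
\newcommand{\so}{\mathfrak{so}}
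\newcommand{\ot}{\otimes}
\newcommand{\uw}{{\underline w}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\chr}{char}
\DeclareMathOperator{\Perv}{Perv}
\newcommand{\IC}{\mathrm{IC}}
\newcommand{\Fl}{\mathrm{Fl}}

\begin{document}
\title[Category $\cO$ for very non-standard quantum $\so(2N-1)$]{Category $\cO$ for very non-standard quantum $\so(2N-1)$ over an arbitrary field}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\cB$ be the quantum symmetric pair coideal subalgebra of type $DII$, $AII$ or $EIV$, defined over any field $k$ for $q\in k^\times$ not a root of unity. We determine all blocks of category $\cO$ for $\cB$ up to equivalence, and the characters of all simple highest weight modules. In characteristic zero each block is a block of the classical category $\cO$ of a semisimple Lie algebra. In positive characteristic each regular block is a category of perverse sheaves with coefficients in $k$ on a complex flag variety, and the Kazhdan--Lusztig formula can fail. As a consequence, Weyl's character formula holds over every field, and all finite dimensional $\cB$-modules are semisimple if and only if $\chr k\neq 2$.
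\end{abstract}
\maketitle

\section{Introduction}
\subsection{Motivation and background}
Let $\kfrak$ be the fixed Lie subalgebra of an involution of a complex semisimple Lie algebra $\gfrak$. G.~Letzter's theory of quantum symmetric pairs \cite{Let}, \cite{Kolb} deforms $U(\kfrak)$ to a coideal subalgebra $\cB\subset U_q(\gfrak)$. For the pair $(\so(2N),\so(2N-1))$, of type $DII$, this algebra is known as very non-standard quantum $\so(2N-1)$. It is the missing link between $U_q(\so(2N-2))$ and $U_q(\so(2N))$ in the construction of Gelfand--Tsetlin bases.

In type $DII$ the group-like elements of $\cB$ play the role of a full Cartan subalgebra. The same holds in types $AII$ and $EIV$, and for no other pair with $\gfrak$ simple. These are therefore the types in which the definition of the Bernstein--Gelfand--Gelfand category $\cO$ carries over unchanged. The purpose of this paper is to describe that category.

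\subsection{Earlier work on representations of coideal subalgebras}
Our starting point is the paper \cite{KS} by S.~Kolb and J.~Stephens. In type $DII$, over any field $k$ and for $q$ not a root of unity, they construct Verma modules and classify the finite dimensional simple $\cB$-modules by dominant integral weights. They prove Weyl's character formula and complete reducibility by specialisation, which requires that $\chr k=0$ and that $q$ is transcendental.

Finite dimensional simple modules were classified earlier in type $AI$ by N.~Iorgov and A.~Klimyk \cite{IK}, see also \cite{Wen}, and in type $AII$ by A.~Molev \cite{Mol}. H.~Watanabe gave a common framework for several types \cite{Wat}. Recent work includes Verma modules and classifications in type $AIII$ \cite{SW}, \cite{Wang}, and a general theory of specialisation for integrable modules in characteristic zero by Kolb and S.~Meereboer \cite{KM}.

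\subsection{Results}\label{sec:results}
Throughout, $k$ is any field, $q\in k^\times$ is not a root of unity, and $\cB$ is of type $DII$, $AII$ or $EIV$. Let $\Phi\supset\Phi^+$ be the root system of $\kfrak$, with Weyl group $W$, root lattice $Q\supset Q^+$, coroot lattice $Q^\vee$, weight lattice $P\supset P^+$, half sum of positive roots $\rho$ and Kostant partition function $\wp$.

The algebra $\cB$ contains group-like elements $K_h$ for $h\in Q^\vee$, so weights are elements of $\Lambda=\Hom(Q^\vee,k^\times)$. For $\lambda\in\Lambda$ and $\nu\in P$ we write $\lambda+\nu$ for the weight $h\mapsto\lambda(h)q^{(\nu,h)}$, and in this way we also regard $P$ as a subset of $\Lambda$. Set
\[
 x_\alpha(\lambda)=\lambda(\alpha^\vee)\,q^{(\rho,\alpha^\vee)}\qquad\text{for }\alpha\in\Phi .
\]
Every $\lambda\in\Lambda$ has a Verma module $M(\lambda)$ with simple quotient $L(\lambda)$.

\medskip
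\noindent{\bf Theorem A.} (Theorem \ref{thm:det}) \textit{Up to a unit of $k[Q^\vee]$, the Shapovalov determinant of $M(\lambda)_{\lambda-\nu}$ is
$\prod_{\alpha\in\Phi^+}\prod_{m\ge1}\big(x_\alpha(\lambda)^2-q^{2m}\big)^{\wp(\nu-m\alpha)}$.}
\medskip

Let $\cO$ be the category of weight modules with finite dimensional weight spaces whose weights lie in finitely many cones $\lambda-Q^+$. The set $\Phi_\lambda=\{\alpha\in\Phi\mid x_\alpha(\lambda)^2\in q^{2\Z}\}$ is a root system. Its Weyl group $W_\lambda$ acts on $\lambda+P$ by
\[
 s_\alpha\bullet\lambda'=\lambda'-n_\alpha(\lambda')\alpha,\qquad\text{where } x_\alpha(\lambda')^2=q^{2n_\alpha(\lambda')}.
\]
We call $\lambda$ \emph{dominant} if $n_\alpha(\lambda)\ge0$ for all positive $\alpha\in\Phi_\lambda$. The stabiliser of a dominant weight is a parabolic subgroup $W_J\subset W_\lambda$, and $\lambda$ is \emph{regular} if $J=\emptyset$. Let $\cO_\lambda$ consist of the modules in $\cO$ whose simple subquotients are of the form $L(w\bullet\lambda)$.

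Let $\Fl_\lambda$ be the flag variety of the complex adjoint group with root system $\Phi_\lambda$, and let $\Perv(\Fl_\lambda,k)$ be the category of Bruhat constructible perverse sheaves with coefficients in $k$. It has standard objects $\Delta_w$ and simple objects $\IC_w$ for $w\in W_\lambda$. Let $\chi^k_{y,w}$ be the Euler characteristic of the stalk of $\IC_w[-\ell(w)]$ on the cell $y$. If $\chr k=0$, this is the value $P_{y,w}(1)$ of a Kazhdan--Lusztig polynomial. Put $w^\circ=w^{-1}w_0$, where $w_0\in W_\lambda$ is the longest element.

\medskip
\noindent{\bf Theorem B.} (Proposition \ref{prop:blocks}, Theorems \ref{thm:algebra}, \ref{thm:equiv}, \ref{thm:char}) {\itshape The category $\cO$ decomposes into the blocks $\cO_\lambda$ for dominant $\lambda\in\Lambda$. Each $\cO_\lambda$ is equivalent to the category of finite dimensional modules over an explicit algebra which depends only on $\Phi_\lambda$, $J$ and $k$.
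\begin{enumerate}
\item If $\chr k=0$, then $\cO_\lambda$ is equivalent to an integral block with stabiliser $W_J$ of category $\cO$ for the split semisimple Lie algebra with root system $\Phi_\lambda$.
\item If $\chr k>0$ and $\lambda$ is regular, then $\cO_\lambda\simeq\Perv(\Fl_\lambda,k)$.
\item For every $k$, every dominant $\lambda$ and every $x\in W_\lambda$ which is longest in $xW_J$,
\begin{equation}\label{eq:char}
 \ch L(x\bullet\lambda)=\sum_{y\ge x}(-1)^{\ell(y)-\ell(x)}\,\chi^k_{y^\circ,x^\circ}\,\ch M(y\bullet\lambda).
\end{equation}
\end{enumerate}}
\medskip

Formula \eqref{eq:char} covers all simple highest weight modules. Its coefficients do depend on the characteristic, already for $\so(5)$; see Remark \ref{rem:p}.

Theorem B also settles the finite dimensional theory without the hypotheses of \cite[Theorem C]{KS}. The group algebra $H=k[Q^\vee/2Q^\vee]$ is a quotient Hopf algebra of $U_q(\gfrak)$, so $\cB$-modules can be tensored with $H$-modules. We write $\mathrm{mod}_f$ for categories of finite dimensional modules.

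\medskip
\noindent{\bf Theorem C.} (Theorem \ref{thm:fd}) {\itshape For $\lambda\in P^+$ the character of $L(\lambda)$ is given by Weyl's formula. The functor
\[
 \bigoplus_{\lambda\in P^+}H\text{-}\mathrm{mod}_f\longrightarrow\cB\text{-}\mathrm{mod}_f,\qquad (N_\lambda)\mapsto\bigoplus_\lambda L(\lambda)\ot N_\lambda,
\]
is an equivalence. In particular, $\cB\text{-}\mathrm{mod}_f$ is semisimple if and only if $\chr k\ne2$.}

\subsection{Methods and related work}
The usual tools for such results are not at hand. The positive and negative parts of $\cB$ are not subalgebras, a short simple root does not come with a subalgebra $U_q(\mathfrak{sl}_2)$, and over a general field one cannot let $q$ tend to $1$. The main new step is Section \ref{sec:Verma}. There we determine the singular vectors of Verma modules in codimension one from a single rank one commutator, computed in \cite{KS}, without using the centre of $\cB$. The use of Zariski density goes back to Verma \cite{Ver}. The model for Theorem A, and for our filtration, is the work of De Concini and Kac \cite{DK}.

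Sections \ref{sec:deform} and \ref{sec:Soergel} follow the deformation method of Jantzen \cite{J79}, Soergel \cite{Soe} and Fiebig \cite{Fie}. We give the proofs because those sources treat Lie algebras in characteristic zero. The link to perverse sheaves is the multiplicative Soergel theory of Bezrukavnikov and Riche \cite{BR}. An equivalence of the same shape, for Soergel's modular category $\cO$ in characteristic above the Coxeter number, is due to Achar and Riche \cite{AR}. We do not treat roots of unity or other Satake types.

\section{The coideal subalgebras of types $DII$, $AII$ and $EIV$}
In this section we fix notation and establish a filtered form of the PBW theorem. In type $DII$ it refines \cite[Theorem A]{KS}.

\subsection{The symmetric pairs}
Let $\alpha_i$, $i\in I$, be the simple roots of $\gfrak$ in Bourbaki's numbering, with $(\alpha_i,\alpha_i)=2$. Let $X\subset I$ be the set of black nodes of the Satake diagram. Write $\Phi^+_\gfrak$ for the positive roots of $\gfrak$ and $\Phi_X^+$ for those supported on $X$. The coroots indexed by $X$ span a Cartan subalgebra of $\kfrak$, and restriction of weights is the orthogonal projection $\beta\mapsto\bar\beta$ onto the span of the $\alpha_j$ with $j\in X$. We choose simple roots of $\kfrak$ as follows.
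\[
\begin{array}{c|c|c|c|l}
 &\gfrak&X&\kfrak&\text{simple roots of }\kfrak\\ \hline
DII&D_N,\ N\ge3&2,3,\dots,N&B_{N-1}&\alpha_2,\dots,\alpha_{N-1},\ \frac12(\alpha_N-\alpha_{N-1})\\[2pt]
AII&A_{2n-1},\ n\ge2&1,3,\dots,2n-1&C_n&\frac12(\alpha_{2j-1}-\alpha_{2j+1})\ (j<n),\ \alpha_{2n-1}\\[2pt]
EIV&E_6&2,3,4,5&F_4&\alpha_4,\ \alpha_5,\ \frac12(\alpha_2-\alpha_5),\ \frac12(\alpha_3-\alpha_2)
\end{array}
\]
We write $\nu\le\nu'$ if $\nu'-\nu\in Q^+$. The following classical facts will be used.
\begin{enumerate}
\item[(P1)] One has $Q^\vee=\sum_{j\in X}\Z\alpha_j$ and $\Phi_X^+\subset\Phi^+$.
\item[(P2)] The weights $-\bar\beta$ for $\beta\in\Phi_\gfrak^+$, together with the elements of $\Phi_X^+$, list each root in $\Phi$ once.
\item[(P3)] No two white nodes are adjacent. A white node and the components of $X$ adjacent to it form a diagram of type $DII$. Each short simple root of $\kfrak$ is the short simple root of such a subdiagram, for a suitable labelling of its fork.
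\item[(P4)] For $\eta\in P$ there is a finite dimensional $\gfrak$-module in which the $\kfrak$-weight $\eta$ has multiplicity one and all $\kfrak$-weights have length at most $|\eta|$.
\end{enumerate}
Here (P1) and (P3) are read off from the table, and (P2) is the Iwasawa decomposition. For (P4) we may take $\eta\in P^+$. With respect to the positive system $\{\beta\mid\bar\beta\in\Phi^+\}$ of $\gfrak$, the Lie algebra $\kfrak$ arises by folding, and the fundamental weights of $\gfrak$ restrict onto those of $\kfrak$. So we can take a simple $\gfrak$-module whose highest weight for this system restricts to $\eta$.

\subsection{The algebra $\cB$}
Let $U=U_q(\gfrak)$ be defined over $k$, with generators $E_i,F_i,K_i^{\pm1}$, coproduct $\varDelta$ and braid automorphisms $T_w$ as in \cite{J96}. Let $\cM_X$ be generated by $E_j,F_j,K_j^{\pm1}$ for $j\in X$. It contains $k[Q^\vee]$, with basis $K_h$, $h\in Q^\vee$. For parameters $c_i\in k^\times$ the algebra $\cB$ is generated by $\cM_X$ and
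\[
 B_i=F_i-c_iT_{w_X}(E_i)K_i^{-1}\qquad\text{for } i\in I\setminus X,
\]
where $w_X$ is the longest element of the Weyl group of $X$. One has $\varDelta(\cB)\subset\cB\ot U$ by \cite[Proposition 5.2]{Kolb}. Conjugation by the $K_h$ gives a grading $\cB=\bigoplus_{\nu\in Q}\cB_\nu$, in which $B_i$ has weight $-\bar\alpha_i$.

Let $\cF$ be the filtration of $\cB$ in which $\cM_X$ has degree $0$ and the $B_i$ have degree $1$. In type $DII$ the element $B_1$ satisfies the same relations with $\cM_X$ as $F_1$, except that the Serre relation quadratic in $B_1$ has an extra term in $\cM_X$; see \cite[Section 3.3]{KS}. By (P3) the same holds for each $B_i$ in the other two types.

Moreover, $[B_i,B_j]=0$ for distinct white nodes. Indeed, $F_i$ commutes with both summands of $B_j$, and the two second summands commute because $[E_i,E_j]=0$ and $(\alpha_i,w_X\alpha_j)=(\alpha_j,w_X\alpha_i)$. Hence there is a surjective algebra homomorphism
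\begin{equation}\label{eq:gr}
 U^-\cM_X\longrightarrow\mathrm{gr}^\cF\cB,\qquad F_i\mapsto B_i\ \ (i\notin X),\quad u\mapsto u\ \ (u\in\cM_X).
\end{equation}

\subsection{A filtered PBW theorem}
Fix Lusztig root vectors $E_\beta,F_\beta$ for $\beta\in\Phi_\gfrak^+$. Give the PBW monomial $F^\ba KE^\bb$ of $U$, with $K$ group-like, the degree $(d_1,d_2,\ba,\bb)$. Here $d_1$ counts the white simple roots in the weight of $F^\ba$, and $d_2$ is the sum of the heights of the weights of $F^\ba$ and $E^\bb$. The lexicographic order on degrees is a well-ordering.

As in \cite[Proposition 1.7]{DK}, this defines an algebra filtration of $U$ such that in the associated graded algebra all root vectors commute up to powers of $q$. The additional coordinate $d_1$ does no harm, since no straightening relation increases it. The relations have coefficients in $\Z[q^{\pm1},(q-q^{-1})^{-1}]$, so they hold over $k$.

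Write $F_\beta$ as a homogeneous polynomial in the $F_i$, and replace $F_i$ by $B_i$ for $i\notin X$. This gives an element $B_\beta\in\cB_{-\bar\beta}$ with leading term $F_\beta$. By (P2) we can rename the elements $B_\beta$ $(\beta\in\Phi_\gfrak^+)$ and $E_\beta$ $(\beta\in\Phi_X^+)$ as
\[
 e_\alpha\in\cB_\alpha,\qquad f_\alpha\in\cB_{-\alpha}\qquad\text{for }\alpha\in\Phi^+ .
\]
Let $e^\bb$ and $f^\ba$ denote monomials in these elements, taken in a fixed order, and let $|\bb|\in Q^+$ be the weight of $e^\bb$.

\begin{lem}\label{lem:PBW}
\begin{enumerate}
\item The monomials $f^\ba K_he^\bb$ form a basis of $\cB$, and those of degree at most $d$ span $\cB\cap U_{\le d}$. Modulo lower degree, the product of two monomials is a nonzero multiple of the monomial obtained by adding exponents.
\item If $f^\ba$ has degree $d$, then $\varDelta(f^\ba)\in f^\ba\ot K+(\cB\cap U_{<d})\ot U$ for a group-like element $K$.
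\item Let $\Omega\subset Q^+$ satisfy $\Omega+Q^+\subset\Omega$. Then the span $I_\Omega$ of the monomials $f^\ba K_he^\bb$ with $|\bb|\in\Omega$ is a left ideal.
\end{enumerate}
\end{lem}
\begin{proof}
(1) By \eqref{eq:gr}, the monomials in the $B_\beta$, $K_h$, $E_\beta$, taken in the order used for $U$, span $\cB$. Their leading terms are distinct PBW monomials of $U$, so they form a basis compatible with the filtration. Reordering the factors changes a monomial only by a nonzero scalar and by terms of lower degree.

(2) One has $\varDelta(F_\beta)=F_\beta\ot K_\beta^{-1}+\cdots$ and $\varDelta(E_\beta)=E_\beta\ot1+\cdots$, where the omitted terms have first factors of lower degree. This proves the claim with $U_{<d}$ in place of $\cB\cap U_{<d}$. Now use the coideal property.

(3) Let $|\bb|\in\Omega$ and let $b=f^\ba K_he^{\mathbf c}$ be a monomial. We show $be^\bb\in I_\Omega$ by induction on $\deg b+\deg e^\bb$. The product $e^{\mathbf c}e^\bb$ is a combination of $e^{\bb+\mathbf c}$ and of monomials $f^{\ba'}K_{h'}e^{\bb'}$ of lower degree and the same weight. For the latter, $|\bb'|\ge|\bb|$ and so $|\bb'|\in\Omega$. Expand $f^\ba K_hf^{\ba'}K_{h'}$ into monomials and apply the induction hypothesis.
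\end{proof}

\section{Singular vectors in Verma modules}\label{sec:Verma}
We now show that singular vectors can be reflected by the simple reflections of $W$. This reduces the structure of Verma modules in codimension one to rank one.

\subsection{Verma modules and Shapovalov matrices}
Let $A$ be a commutative $k$-algebra and let $\lambda\colon Q^\vee\to A^\times$ be a character. Define
\[
 M_A(\lambda)=\big(\cB/I_{Q^+\setminus\{0\}}\big)\ot_{k[Q^\vee]}A ,
\]
with generator $v_\lambda$. By Lemma \ref{lem:PBW} the vectors $f^\ba v_\lambda$ form an $A$-basis. A vector of weight $\lambda-\nu$ is said to have \emph{depth} $\nu$. A weight vector in any module is \emph{singular} if it is killed by all $e_\alpha$. Homomorphisms out of $M_A(\lambda)$ correspond to singular vectors of weight $\lambda$. In type $DII$, for $A=k$ and $\lambda\in P$, we recover the Verma modules of \cite{KS}.

A \emph{Verma flag} is a finite filtration whose subquotients are Verma modules.

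\begin{lem}\label{lem:Verma}
\begin{enumerate}
\item Over a field, every nonzero homomorphism between Verma modules is injective.
\item If $\beta\in Q^+$ and $d\,\wp(\nu-\beta)\le\wp(\nu)$ for all $\nu$, then $d\le1$.
\item Let $V$ be a finite dimensional $U$-module of type $\mathbf 1$. Then $M_A(\lambda)\ot V$ has a Verma flag in which $M_A(\lambda+\eta)$ occurs $\dim V_\eta$ times, for $\eta\in P$.
\end{enumerate}
\end{lem}
\begin{proof}
Filter $M_A(\lambda)$ by the degrees of the $f^\ba$. Over a field and for $u\neq 0$, the vectors $f^\ba u$ have distinct leading terms, which proves (1). In (2) we have $d^j\le\wp(j\beta)$, and the right hand side grows polynomially in $j$.

For (3), choose a weight basis $v_1,\dots,v_r$ of $V$ in which higher $\kfrak$-weights come first. By Lemma \ref{lem:PBW}(2) the vectors $f^\ba(v_\lambda\ot v_j)$ form a basis of $M_A(\lambda)\ot V$. Suppose that those with $j<i$ span a submodule. In the quotient, $v_\lambda\ot v_i$ has maximal weight and is therefore singular. It generates the span of the $f^\ba(v_\lambda\ot v_i)$, which is a Verma module. The claim follows by induction on $i$.
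\end{proof}

For $\nu\in Q^+$ define a square matrix $\Sigma_\nu$ over $k[Q^\vee]$ by
\[
 e^\bb f^\ba v_\lambda=\Sigma_\nu(\lambda)_{\bb,\ba}\,v_\lambda\qquad\text{for }|\ba|=|\bb|=\nu .
\]
The \emph{Shapovalov determinant} is $D_\nu=\det\Sigma_\nu$. Let $C$ be an $A$-module. By Lemma \ref{lem:PBW}(1), a vector $u$ of depth $\nu$ in $M_A(\lambda)\ot_AC$ lies in the kernel of $\Sigma_\nu(\lambda)$ if and only if $\cB_\nu u=0$. So these kernels form a submodule. For a field $C=A$ it is the maximal proper submodule. We also obtain the following statement for $\nu>0$.
\begin{equation}\label{eq:kernel}
\parbox{0.85\textwidth}{If $\Sigma_{\nu'}(\lambda)$ is invertible for all $\nu'<\nu$, then the singular vectors of depth $\nu$ in $M_A(\lambda)\ot_AC$ form the kernel of $\Sigma_\nu(\lambda)$.}
\end{equation}

\subsection{Simple roots}
We write $\doteq$ for equality up to a unit of $k[Q^\vee]$.

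\begin{lem}\label{lem:rank1}
Let $\gamma\in\Phi^+$ be simple. Then $D_{r\gamma}\doteq\prod_{m=1}^r(x_\gamma^2-q^{2m})$. For $r\ge1$ the vector $f_\gamma^rv_\lambda\in M_A(\lambda)$ is singular if and only if $x_\gamma(\lambda)^2=q^{2r}$.
\end{lem}
\begin{proof}
If $\gamma$ is long, then $e_\gamma=E_j$ and $f_\gamma=F_j$ for some $j\in X$, and the first claim is the usual formula for $U_q(\mathfrak{sl}_2)$.

Let $\gamma$ be short. In the $DII$ subdiagram given by (P3), let $e$ and $f$ be the elements $B_{\beta_{N-1}}$ and $B_{\beta_N}$ of \cite{KS}. They have weights $\gamma$ and $-\gamma$, and they are iterated $q$-commutators of one $B_i$ with some $F_j$, $j\in X$. It is shown in \cite[Section 5.3]{KS} that
\[
 [e,f]\in u\,\frac{K_{\gamma^\vee}-K_{\gamma^\vee}^{-1}}{q-q^{-1}}+\sum_{j\in X}\cM_XE_j\qquad\text{for some }u\in k^\times .
\]
By (P1) each $\alpha_j$ with $j\in X$ is a positive root other than $\gamma$, so $E_j$ kills all $f^mv_\lambda$. The computation for $U_q(\mathfrak{sl}_2)$ now shows that $e^rf^rv_\lambda$ is a unit multiple of $\prod_{m=1}^r(x_\gamma(\lambda)^2-q^{2m})v_\lambda$.

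By \eqref{eq:gr}, $f^r$ is congruent modulo $\cF_{r-1}$ to a $k$-linear combination of monomials $f^\ba e^\bb$, and $\cF_{r-1}$ is spanned by monomials with $d_1<r$. The only monomials of weight $-r\gamma$ which do not kill $v_\lambda$ are the $f_\gamma^rK_h$, and they have $d_1\ge r$. Hence $f^rv_\lambda=cf_\gamma^rv_\lambda$ with $c\in k$ independent of $\lambda$. Similarly, $e^r$ acts on vectors of depth $r\gamma$ as $c'e_\gamma^r$ with $c'\in k$. Thus $e^rf^rv_\lambda=cc'D_{r\gamma}(\lambda)v_\lambda$, and the first claim follows.

For any simple $\gamma$, the second claim holds because $e_\gamma f_\gamma^rv_\lambda=(D_{r\gamma}/D_{(r-1)\gamma})(\lambda)f_\gamma^{r-1}v_\lambda$, while the other $e_\alpha$ kill $f_\gamma^rv_\lambda$ for weight reasons.
\end{proof}

\subsection{Reflection of singular vectors}
Let $w\cdot\lambda=w(\lambda+\rho)-\rho$ be the dot action of $W$ on characters of $Q^\vee$. Then $x_{w\alpha}(w\cdot\lambda)=x_\alpha(\lambda)$. If $x_\gamma(\lambda)=q^r$, then $s_\gamma\cdot\lambda=\lambda-r\gamma$. Over a local ring we call a vector \emph{unimodular} if it is nonzero modulo the maximal ideal.

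\begin{lem}\label{lem:reflect}
Let $A$ be local, let $\gamma$ be a simple root and let $\beta\in Q$. Assume that $x_\gamma(\lambda)=q^r$ with $r>\max\{0,(\beta,\gamma^\vee)\}$. If $M_A(\lambda)$ has a unimodular singular vector of depth $\beta$, then $M_A(s_\gamma\cdot\lambda)$ has one of depth $s_\gamma\beta$.
\end{lem}
\begin{proof}
By Lemma \ref{lem:rank1} the vector $f_\gamma^rv_\lambda$ defines a map $M_A(s_\gamma\cdot\lambda)\to M_A(\lambda)$. It is injective modulo the maximal ideal, so it is injective and its cokernel $M'$ has free weight spaces. The character of $M'$ is
\[
 e^\lambda\big(1+e^{-\gamma}+\dots+e^{-(r-1)\gamma}\big)\prod_{\alpha\in\Phi^+\setminus\{\gamma\}}(1-e^{-\alpha})^{-1}.
\]
Hence $M'$ has only finitely many weights in each coset of $\Z\gamma$.

Let $u$ be the given singular vector and set $r'=r-(\beta,\gamma^\vee)>0$. By Lemmas \ref{lem:rank1} and \ref{lem:Verma}(1), the vector $u'=f_\gamma^{r'}u$ is singular and unimodular. Its weight is $\lambda'=s_\gamma\cdot\lambda-s_\gamma\beta$, and $x_\gamma(\lambda')=q^{-r'}$. The image $\bar u'$ of $u'$ in $M'$ is killed by $f_\gamma^l$ for large $l$. Therefore
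\[
 0=e_\gamma^lf_\gamma^l\bar u'=D_{l\gamma}(\lambda')\,\bar u' .
\]
But $D_{l\gamma}(\lambda')$ is a unit multiple of $\prod_{m=1}^l(q^{-2r'}-q^{2m})\in k^\times$. So $\bar u'=0$, that is, $u'\in M_A(s_\gamma\cdot\lambda)$.
\end{proof}

\subsection{Singular vectors in codimension one}
The assertions of this subsection can be checked after extending the field, so we assume here that $k$ is algebraically closed. For $\beta\in Q\setminus\{0\}$ let $Z_\beta$ be the set of $\lambda$ in the torus $\Lambda$ for which $M(\lambda)$ has a nonzero singular vector of depth $\beta$. It is closed, and it is empty unless $\beta>0$. By Lemma \ref{lem:Verma}(1),
\begin{equation}\label{eq:zeros}
 \{D_\nu=0\}=\bigcup_{0<\beta\le\nu}Z_\beta .
\end{equation}
For $\alpha\in\Phi^+$ and $c\in k^\times$ put $Y_{\alpha,c}=\{x_\alpha=c\}$. This hypersurface is irreducible, because $\alpha^\vee$ belongs to a basis of $Q^\vee$. No $x_{\alpha'}$ with $\alpha'\ne\pm\alpha$ is constant on it.

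\begin{prop}\label{prop:codim1}
\begin{enumerate}
\item One has $Z_\beta\ne\Lambda$. The irreducible hypersurfaces contained in $Z_\beta$ are exactly the $Y_{\alpha,c}$ with $\beta=m\alpha$ and $c^2=q^{2m}$ for some $m\ge1$.
\item The zero set of $D_\nu$ is the union of the sets $\{x_\alpha^2=q^{2m}\}$ with $m\ge1$ and $m\alpha\le\nu$.
\item Let $m\ge1$ and $c^2=q^{2m}$. Over the local ring of $\Lambda$ at the generic point of $Y_{\alpha,c}$, the matrices $\Sigma_\nu$ with $\nu<m\alpha$ are invertible, and $\Sigma_{m\alpha}$ is equivalent to $\mathrm{diag}(1,\dots,1,x_\alpha^2-q^{2m})$.
\end{enumerate}
\end{prop}
\begin{proof}
(1) Let $Y\subset Z_\beta$ be closed and irreducible, and let $\gamma$ be a simple root such that $x_\gamma$ is not constant on $Y$. The image under $x_\gamma$ of a nonempty open subset of $Y$ is cofinite in $k^\times$. As $q$ is not a root of unity, the points of $Y$ with $x_\gamma=q^r$ for some $r>\max\{0,(\beta,\gamma^\vee)\}$ are therefore dense in $Y$. Lemma \ref{lem:reflect} gives
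\begin{equation}\label{eq:move}
 s_\gamma\cdot Y\subset Z_{s_\gamma\beta}.
\end{equation}
If no $x_\alpha$ were constant on $Y$, iteration would give $w\beta>0$ for all $w\in W$, which is impossible. So $Z_\beta\ne\Lambda$, and each irreducible hypersurface in $Z_\beta$ is some $Y_{\alpha,c}$.

Suppose that $\alpha$ and $w\alpha$ are both positive. If the factors of a reduced expression of $w$ are applied to $\alpha$ one by one, all intermediate roots are positive. So \eqref{eq:move} applies at every step, in both directions, and
\begin{equation}\label{eq:move2}
 Y_{\alpha,c}\subset Z_\beta\iff Y_{w\alpha,c}\subset Z_{w\beta}.
\end{equation}
Assume $Y_{\alpha,c}\subset Z_\beta$. Then $w\beta>0$ whenever $w\alpha>0$. Thus every regular linear form which is positive on $\alpha$ is positive on $\beta$, and hence $\beta=m\alpha$ with $m\ge1$. Finally, choose $w$ such that $w\alpha$ is simple. By \eqref{eq:move2} and Lemma \ref{lem:rank1}, we have $Y_{\alpha,c}\subset Z_{m\alpha}$ if and only if $c^2=q^{2m}$.

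(2) This follows from (1) and \eqref{eq:zeros}, since the zero set of a nonzero Laurent polynomial has pure codimension one.

(3) Put $Y=Y_{\alpha,c}$ and $\beta=m\alpha$, and let $\zeta$ be the generic point of $Y$. By (2), the matrices $\Sigma_\nu(\zeta)$ with $\nu<\beta$ are invertible and the Verma module $M(\zeta-\beta)$ over $k(Y)$ is simple. If $\Sigma_\beta(\zeta)$ has corank $d$, then $M(\zeta-\beta)^{\oplus d}$ embeds in $M(\zeta)$ by \eqref{eq:kernel}. So $d=1$ by Lemma \ref{lem:Verma}(2).

It remains to determine the order $o(\alpha)$ of $D_{m\alpha}$ along $Y_{\alpha,c}$. For simple roots it is given by Lemma \ref{lem:rank1}. By symmetry it therefore suffices to show $o(\alpha)\le o(\alpha')$ when $\alpha'=s_\gamma\alpha$ for a simple root $\gamma\ne\alpha$.

By the density statement in the proof of (1), there is a point $\lambda_0\in Y$ with the following properties:
\begin{itemize}
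\item $x_\gamma(\lambda_0)=q^r$ for some $r>\max\{0,(\beta,\gamma^\vee)\}$;
\item $\Sigma_\nu(\lambda_0)$ is invertible for $\nu<\beta$, and $\Sigma_\beta(\lambda_0)$ has corank one;
\item $D_{m\alpha'}/(x_{\alpha'}-c)^{o(\alpha')}$ does not vanish at $s_\gamma\cdot\lambda_0$.
\end{itemize}
Choose $\eta\in P$ with $(\eta,\gamma^\vee)=0\ne(\eta,\alpha^\vee)$, and set $\lambda(h)=\lambda_0(h)(1+t)^{(\eta,h)}\in k[[t]]$. Then $x_\gamma(\lambda)=q^r$, and $x_\alpha(\lambda)-c$ has some finite order $n\ge1$ in $t$.

Over $A=k[t]/(t^{n\,o(\alpha)})$ the matrix $\Sigma_\beta(\lambda)$ is equivalent to $\mathrm{diag}(1,\dots,1,0)$. By \eqref{eq:kernel} there is a unimodular singular vector of depth $\beta$ in $M_A(\lambda)$. Lemma \ref{lem:reflect} gives one of depth $m\alpha'$ in $M_A(s_\gamma\cdot\lambda)$. Hence $D_{m\alpha'}(s_\gamma\cdot\lambda)$ vanishes in $A$. Its order in $t$ is $n\,o(\alpha')$, so $o(\alpha')\ge o(\alpha)$.
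\end{proof}

\section{The deformed category $\cO$}\label{sec:deform}
From now on $k$ is arbitrary again. We deform highest weights formally and use Proposition \ref{prop:codim1} to decompose category $\cO$ into blocks.

\subsection{Truncated projective modules}
Fix $\lambda\in\Lambda$ and put $\Psi=\Phi_\lambda$ and $\Psi^+=\Psi\cap\Phi^+$. The map $\alpha^\vee\mapsto n_\alpha(\lambda)$ extends linearly to $\Z\Psi^\vee$. So there is $\xi\in P\ot\mathbb Q$ with $(\xi,\alpha^\vee)=n_\alpha(\lambda)$ for $\alpha\in\Psi$. We label the weight $\lambda+\eta$, for $\eta\in P$, by the element $\xi+\eta$ of $\Xi=\xi+P$. The action $\bullet$ then becomes the linear action of $W_\lambda$ on $\Xi$.

Let $S$ be the completion of $k[Q^\vee]$ at the augmentation ideal. It is a power series ring, with fraction field $\K$ and tautological character $\kappa\colon Q^\vee\to S^\times$. We deform the weight with label $\mu$ by multiplying it by $\kappa$.

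For a noetherian $S$-algebra $A$, let $\cO_A$ be the category of $\cB\ot A$-modules $M=\bigoplus_{\mu\in\Xi}M_\mu$ with these deformed weights, such that each $M_\mu$ is finitely generated over $A$ and the weights lie in a finite union of cones $\mu-Q^+$. Write $M_A[\mu]$ for its Verma modules. The category $\cO_k$ is the part of $\cO$ with weights in $\lambda+P$, and we denote its simple objects by $L[\mu]$.

Set $\pi_\alpha=\kappa(\alpha^\vee)^2-1$. Up to a unit this is a power of the prime element $\kappa(\alpha^\vee)-1$, and the $\pi_\alpha$ for $\alpha\in\Phi^+$ are pairwise coprime. At the deformed weight $\mu$, the function $x_\alpha^2-q^{2m}$ is a unit of $S$ unless $\alpha\in\Psi$ and $m=(\mu,\alpha^\vee)$. In that case it is a unit multiple of $\pi_\alpha$.

Let $\Gamma\subset\Xi$ be a finite union of cones and let $\mu\in\Gamma$. Following \cite{RW}, put
\[
 \sQ^\Gamma_A[\mu]=(\cB/I_\Omega)\ot_{k[Q^\vee]}A,\qquad\Omega=\{\nu\in Q^+\mid\mu+\nu\notin\Gamma\},
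\]
where $k[Q^\vee]$ acts on $A$ by the deformed weight $\mu$. Enlarging $\Omega$ one element at a time, we see from Lemma \ref{lem:PBW}(3) that this module has a Verma flag with highest weights in $\Gamma$. It represents the exact functor $M\mapsto M_\mu$ on modules with weights in $\Gamma$.

Over a local ring, direct summands of modules with a Verma flag again have one. Indeed, for a maximal weight $\mu$ the map $M_A[\mu]\ot_AM_\mu\to M$ is injective, its cokernel has a shorter flag, and it is compatible with direct sums.

\subsection{Localisation in height one}
\begin{lem}\label{lem:local}
\begin{enumerate}
\item Over $\K$, a module with a Verma flag is a direct sum of simple Verma modules.
\item Let $\pfrak\subset S$ be a prime of height one and $A=S_\pfrak$. Then $\Ext^1(M_A[\mu],M_A[\mu'])=0$, unless $\mu=s_\alpha\mu'<\mu'$ for some $\alpha\in\Psi^+$ with $\pi_\alpha\in\pfrak$. In that case it is isomorphic to $A/\pi_\alpha A$.
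\end{enumerate}
\end{lem}
\begin{proof}
Consider an extension of $M_A[\mu]$ by $M_A[\mu']$ and a weight vector $u$ lifting the generator. Unless $\nu=\mu'-\mu>0$, the vector $u$ is singular and the extension splits. So let $\nu>0$.

Over $\K$ all Shapovalov matrices are invertible, by Proposition \ref{prop:codim1}(2). Hence Verma modules are simple, and we can choose $u$ with $\cB_\nu u=0$. The submodule generated by $u$ then meets $M_\K[\mu']$ trivially. This proves (1).

An extension over $A=S_\pfrak$ splits uniquely over $\K$. It is therefore the preimage in $M_\K[\mu']\oplus M_A[\mu]$ of the graph of a homomorphism $M_A[\mu]\to M_A[\mu']\ot_A\K/A$. This identifies $\Ext^1$ with the module of singular vectors of depth $\nu$ in $M_A[\mu']\ot_A\K/A$.

If this module is nonzero, there is a nonzero singular vector over the residue field of $A$. The deformed weight $\mu'$ is a flat map $k[Q^\vee]\to S$, so the preimage of $\pfrak$ has height at most one. Proposition \ref{prop:codim1}(1) now gives $\nu=m\alpha$ with $x_\alpha^2-q^{2m}\in\pfrak$. This means that $\alpha\in\Psi^+$, $m=(\mu',\alpha^\vee)$ and $\pi_\alpha\in\pfrak$. In that case \eqref{eq:kernel} and Proposition \ref{prop:codim1}(3) give $A/\pi_\alpha A$.
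\end{proof}

Let us spell out the consequences for a module with a Verma flag over $A=S_\pfrak$. If $\pfrak$ contains no $\pi_\alpha$ with $\alpha\in\Psi^+$, it is a direct sum of Verma modules. Otherwise $\alpha$ is unique, and the module decomposes according to the orbits of $s_\alpha$ on $\Xi$. A fixed point contributes a direct sum of Verma modules. An orbit $\{\mu_+>\mu_-\}$ contributes an extension
\begin{equation}\label{eq:piece}
 0\to M_A[\mu_+]^{\oplus i}\to M\to M_A[\mu_-]^{\oplus j}\to0 .
\end{equation}
By the Smith normal form, $M$ is a direct sum of Verma modules and of the extensions $\sE_a$ with $i=j=1$ and class $a\in A/\pi_\alpha A$. One has
\begin{equation}\label{eq:EndE}
 \End(\sE_a)=\{(z_+,z_-)\in A^2\mid(z_+-z_-)a=0\}.
\end{equation}
The surjection $\sE_a\to M_A[\mu_-]$ lifts to $\sE_1$ only if $a$ is a unit. So if $M$ is projective among modules with weights in some $\Gamma$, then it is a direct sum of copies of $\sE_1$ and $M_A[\mu_+]$, provided that $\mu_+\in\Gamma$.

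\subsection{Blocks}
For a $W_\lambda$-stable subset $\Theta\subset\Xi$ define
\[
 \cZ(\Theta)=\{z\in S^\Theta\mid z_\mu\equiv z_{s_\alpha\mu}\bmod\pi_\alpha\text{ for all }\mu\in\Theta,\ \alpha\in\Psi^+\}.
\]

\begin{prop}\label{prop:blocks}
The algebra $\cZ(\Xi)$ acts naturally on all objects of $\cO_S$, with $z$ acting on $M_S[\mu]$ by $z_\mu$. In particular, every object is the direct sum of components $1_\Theta M$, indexed by the $W_\lambda$-orbits $\Theta\subset\Xi$.
\end{prop}
\begin{proof}
Suppose that $M$ has a Verma flag. Let $z$ act by $z_\mu$ on the $M_\K[\mu]$-isotypic part of $M\ot_S\K$. By \eqref{eq:EndE} this operator preserves $M_\pfrak$ for each prime $\pfrak$ of height one. As $M$ is free over $S$, it preserves $M=\bigcap_\pfrak M_\pfrak$. The action commutes with all homomorphisms. It extends to $\cO_S$ by presenting modules by sums of the $\sQ_S^\Gamma[\mu]$. Finally, the indicator function $1_\Theta$ of an orbit lies in $\cZ(\Xi)$.
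\end{proof}

\begin{thm}\label{thm:det}
One has $D_\nu\doteq\prod_{\alpha\in\Phi^+}\prod_{m\ge1}(x_\alpha^2-q^{2m})^{\wp(\nu-m\alpha)}$.
\end{thm}
\begin{proof}
By Proposition \ref{prop:codim1}(2) it suffices to compare orders along $Y_{\alpha,c}$ for $c=\pm q^m$. Take $\lambda$ on this hypersurface, put $\pfrak=(\kappa(\alpha^\vee)-1)$, and let $F$ be the residue field of $S_\pfrak$. The proof of Proposition \ref{prop:blocks}, applied over $S_\pfrak$, shows that the simple subquotients of $M_F[\xi]$ have highest weight $\xi$ or $s_\alpha\xi$. The submodule $M_F[s_\alpha\xi]$ is simple, and by Lemma \ref{lem:Verma}(2) it is the maximal proper submodule.

So every positive step of the Jantzen filtration defined by the matrices $\Sigma_\nu$ over $S_\pfrak$ is either $0$ or $M_F[s_\alpha\xi]$. Hence the order of $D_\nu$ is $o\cdot\wp(\nu-m\alpha)$ with $o$ independent of $\nu$. Proposition \ref{prop:codim1}(3) determines $o$.
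\end{proof}

Fix an orbit $\Theta$ and let $\cO_S^\Theta$ be the corresponding summand of $\cO_S$. Its objects have weights in $\Gamma=\Theta-Q^+$, and each nonzero object has a weight in $\Theta$. Hence $\bigoplus_{\mu\in\Theta}1_\Theta\sQ^\Gamma_S[\mu]$ is a projective generator, and $\cO_S^\Theta$ is the category of finitely generated modules over a finite $S$-algebra.

It follows that every projective $\sP$ has a Verma flag, and that $\Hom(\sP,-)$ commutes with base change and takes $S$-free modules to free modules. As $S$ is complete, each $L[\mu]$ has a projective cover $\sP[\mu]$. Write $(\sP:\mu)$ for the multiplicity of $M_S[\mu]$ in a Verma flag. Computing the rank of $\Hom(\sP[\mu],M_S[\mu'])$ over $\K$ and over $k$ gives
\begin{equation}\label{eq:BGG}
 (\sP[\mu]:\mu')=[M_k[\mu']:L[\mu]].
\end{equation}
Consequently, $\sP[\mu]=M_S[\mu]$ for dominant $\mu$. Moreover, for any projective $\sP$,
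\begin{equation}\label{eq:summand}
 \text{if $\mu$ is minimal with $(\sP:\mu)\ne0$, then $\sP[\mu]$ is a summand of $\sP$.}
\end{equation}

\section{Soergel theory for $\cB$}\label{sec:Soergel}
In this section we describe the projective objects of a block in terms of the algebra $\cZ(\Theta)$ alone.

\subsection{The functor $\V$}
Let $\mu_0$ be the antidominant element of $\Theta$. By Proposition \ref{prop:codim1}, the module $M_k[\mu_0]$ is simple, and a chain of reflections embeds it into $M_k[\mu]$ for every $\mu\in\Theta$. Its multiplicity there is one, by Lemma \ref{lem:Verma}(2). So by \eqref{eq:BGG} the module $\sP_\Theta=\sP[\mu_0]$ satisfies $(\sP_\Theta:\mu)=1$ for all $\mu\in\Theta$.

Put $\V=\Hom(\sP_\Theta,-)$. Then $\V M_S[\mu]$ is the module $S$ on which $z\in\cZ(\Theta)$ acts by $z_\mu$.

\begin{prop}\label{prop:V}
One has $\End(\sP_\Theta)=\cZ(\Theta)$. If $\sP\in\cO^\Theta_S$ is projective and $M\in\cO_S^\Theta$ has a Verma flag, then $\Hom(\sP,M)\to\Hom_{\cZ(\Theta)}(\V\sP,\V M)$ is bijective.
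\end{prop}
\begin{proof}
Let $\pfrak$ have height one and let $A=S_\pfrak$. If $\pi_\alpha\in\pfrak$ for some $\alpha\in\Psi^+$, then $(\sP_\Theta)_\pfrak$ is the direct sum of one $\sE_1$ for each two-element orbit of $s_\alpha$ in $\Theta$ and one Verma module for each fixed point. Otherwise it is the direct sum of the $M_A[\mu]$. So by \eqref{eq:EndE} an element of $\K^\Theta$ preserves all $(\sP_\Theta)_\pfrak$ exactly if it lies in $\cZ(\Theta)$.

In the second claim both sides are reflexive $S$-modules, so we may localise at $\pfrak$. The claim is tautological for summands of $(\sP_\Theta)_\pfrak$. The only other indecomposable summands of $\sP_\pfrak$ are of the form $M_A[\mu_+]$. For $M$ as in \eqref{eq:piece}, both $\Hom(M_A[\mu_+],M)$ and $\Hom_{\cZ(\Theta)}(\V M_A[\mu_+],\V M)$ equal $A^i$. This holds because $\V$ is exact, $\V M$ is torsion-free and $\cZ(\Theta)\ot_S\K=\K^\Theta$. For the summands of $M_\pfrak$ belonging to other orbits, both sides vanish.
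\end{proof}

\subsection{Translation functors}
Fix a regular dominant $\mu\in\Xi$. Identify $W_\lambda\mu$ with $W_\lambda$ and write $\cZ=\cZ(W_\lambda\mu)$. Let $\nu\in\Xi$ be dominant with stabiliser $W_J$. Then $\cZ(W_\lambda\nu)$ is the subalgebra $\cZ^J\subset\cZ$ of tuples which are constant on the cosets $wW_J$.

Specialising a Lusztig lattice, we obtain a $U$-module $V$ over $k$ whose character is as in (P4) for $\eta=\nu-\mu$. Define functors between the blocks of $\mu$ and $\nu$ by
\[
 \sT M=1_{W_\lambda\nu}(M\ot V),\qquad\sT'M=1_{W_\lambda\mu}(M\ot V^*).
\]
The left and right duals of $V$ are isomorphic, so these exact functors are biadjoint. In particular, they preserve projectives.

\begin{lem}\label{lem:T}
\begin{enumerate}
\item One has $\sT M_S[w\mu]\cong M_S[w\nu]$. The module $\sT'M_S[w\nu]$ has a Verma flag with subquotients $M_S[wx\mu]$ for $x\in W_J$, each occurring once.
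\item There is a natural isomorphism $\V\sT M\cong\V M$ of $\cZ^J$-modules.
\item If $M$ has a Verma flag, then $\V\sT'M\cong\Hom_{\cZ^J}(\cZ,\V M)$ as $\cZ$-modules.
\end{enumerate}
\end{lem}
\begin{proof}
For $x\in W_\lambda$ we have $|x\nu-\mu|>|\nu-\mu|$ unless $x\nu=\nu$. The character of $V$ is $W$-invariant, so $\dim V_{x\nu-w\mu}$ is $1$ if $x\nu=w\nu$ and $0$ otherwise. Now (1) follows from Lemma \ref{lem:Verma}(3).

By (1), every Verma module of the regular block occurs once in the projective module $\sT'\sP_{W_\lambda\nu}$. So $\sT'\sP_{W_\lambda\nu}\cong\sP_{W_\lambda\mu}$ by \eqref{eq:summand}. Again by (1), the induced map of endomorphism rings is the inclusion $\cZ^J\subset\cZ$. Adjunction gives (2). Finally, Proposition \ref{prop:V} and (2) give
\[
 \V\sT'M=\Hom(\sT\sP_{W_\lambda\mu},M)=\Hom_{\cZ^J}(\V\sT\sP_{W_\lambda\mu},\V M)=\Hom_{\cZ^J}(\cZ,\V M).\qedhere
\]
\end{proof}

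Let $s=s_\alpha$ be a simple reflection of $W_\lambda$. As $\alpha^\vee$ is primitive in $Q^\vee$, some element of $\Xi$ is orthogonal to $\alpha$. Adding a suitable element of $P$ orthogonal to $\alpha$, we obtain a dominant element of $\Xi$ with stabiliser $\{1,s\}$. Let $\theta_s=\sT'\sT$ be the corresponding endofunctor of the regular block.

\subsection{The algebra of a block}\label{sec:algebra}
For $w\in W_\lambda$ let $S_w$ be the $\cZ$-module $S$ on which $z$ acts by $z_w$. For words $\uw$ in the simple reflections define $\cZ$-modules
\[
 \BS_\emptyset=S_1,\qquad\BS_{\uw s}=\Hom_{\cZ^{\{s\}}}(\cZ,\BS_\uw).
\]
Choose a reduced word $\uw$ for each $w\in W_\lambda$ and put $\BS=\bigoplus_w\BS_\uw$. Define a finite dimensional $k$-algebra and right modules over it by
\[
 \sC(\Psi,J)=\End_{\cZ^J}(\BS)\ot_Sk,\qquad \mathsf M_w=\Hom_{\cZ^J}(\BS,S_w)\ot_Sk .
\]

These depend only on $\Psi$, $J$ and $k$. To see this, let $k_0$ be the prime field and let $S_0$ be the completion of the group algebra $k_0[\Z\Psi^\vee]$ at its augmentation ideal. The same definitions make sense over any flat noetherian local $S_0$-algebra, with $\pi_\alpha=e^{\alpha^\vee}-1$. They involve only kernels and homomorphism spaces of finitely generated modules, so they commute with flat base change. Our ring $S$ is such an algebra via $e^h\mapsto\kappa(h)^2$, because a group algebra is free over the group algebra of a subgroup.

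\begin{thm}\label{thm:algebra}
Let $\lambda\in\Lambda$ be dominant with stabiliser $W_J$. Then $\cO_\lambda$ is equivalent to the category of finite dimensional right $\sC(\Phi_\lambda,J)$-modules, with $M(w\bullet\lambda)$ corresponding to $\mathsf M_w$.
\end{thm}
\begin{proof}
Take $\nu=\xi$. For a reduced word $\uw=s_1\cdots s_r$ put $\sP_\uw=\theta_{s_r}\cdots\theta_{s_1}M_S[\mu]$. This module is projective. By Lemma \ref{lem:T}(1), $(\sP_\uw:w\mu)=1$, and $(\sP_\uw:x\mu)=0$ unless $x\le w$ in the Bruhat order.

As $x\le w$ implies $x\nu\ge w\nu$, it follows from \eqref{eq:summand} that $\sP[w\nu]$ is a summand of $\sT\sP_\uw$. So $\mathsf G=\bigoplus_w\sT\sP_\uw$ is a projective generator of $\cO_S^{W_\lambda\nu}$. By Lemma \ref{lem:T} we have $\V\mathsf G\cong\BS$ over $\cZ^J$. Proposition \ref{prop:V} gives $\End(\mathsf G)=\End_{\cZ^J}(\BS)$ and $\Hom(\mathsf G,M_S[w\nu])=\Hom_{\cZ^J}(\BS,S_w)$. Finally, $\cO_\lambda$ consists of the objects of $\cO_S^{W_\lambda\nu}$ killed by the maximal ideal of $S$.
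\end{proof}

\section{Equivalences and characters}
It remains to recognise the algebra $\sC(\Psi,J)$. We then deduce the character formula and the description of finite dimensional modules.

\subsection{Comparison with Lie algebras and perverse sheaves}
We recall two results in characteristic $p>0$. Let $R$ be the completion at the augmentation ideal of the group algebra over $\mathbb F_p$ of the coweight lattice of $\Psi$. For $\uw=s_1\cdots s_r$ consider the $R$-bimodule
\[
 R_\uw=R\ot_{R^{s_1}}R\ot_{R^{s_2}}\cdots\ot_{R^{s_r}}R .
\]
Let $\cT_w$ and $\mathcal P_w$ be the indecomposable tilting and projective objects of $\Perv(\Fl_\lambda,\mathbb F_p)$.
\begin{enumerate}
\item[(G1)] (\cite{BR}, in particular Proposition 11.2 and Section 11.5.) There are tilting objects $\cT_\uw$ and isomorphisms
\[
 \Hom(\cT_{\underline x},\cT_{\underline y})\cong\Hom_{R\ot R}(R_{\underline x},R_{\underline y})\ot_R\mathbb F_p
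\]
compatible with composition, where the right hand copy of $R$ is specialised. If $\uw$ is reduced, then $\cT_\uw$ is the direct sum of $\cT_w$ and of objects $\cT_y$ with $y<w$.
\item[(G2)] (\cite{BBM}, \cite[Section 2.3]{AR}.) The Radon transform is an equivalence from tilting objects to projective objects which sends $\cT_w$ to $\mathcal P_{ww_0}$.
\end{enumerate}

\begin{thm}\label{thm:equiv}
Let $\lambda\in\Lambda$ be dominant with stabiliser $W_J$.
\begin{enumerate}
\item Let $\chr k=0$, and let $\kfrak_\lambda$ be the split semisimple Lie algebra over $k$ with root system $\Phi_\lambda$. Then $\cO_\lambda$ is equivalent to any integral block of category $\cO$ for $\kfrak_\lambda$ whose dominant weight $\lambda'$ has stabiliser $W_J$ under the dot action. The module $M(w\bullet\lambda)$ corresponds to the Verma module of highest weight $w\cdot\lambda'$.
\item Let $\chr k=p>0$ and $J=\emptyset$. There is an equivalence $\cO_\lambda\simeq\Perv(\Fl_\lambda,k)$ which sends $M(w\bullet\lambda)$ to $\Delta_{w^\circ}$ and $L(w\bullet\lambda)$ to $\IC_{w^\circ}$.
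\end{enumerate}
\end{thm}
\begin{proof}
(1) The proof of Theorem \ref{thm:algebra} applies to $U(\kfrak_\lambda)$, with $S$ the completed symmetric algebra of its Cartan subalgebra and $\pi_\alpha=\alpha^\vee$. Indeed, its inputs are (P4), Lemmas \ref{lem:PBW}(3) and \ref{lem:Verma}, and Proposition \ref{prop:codim1}. Their analogues for $\kfrak_\lambda$ are classical \cite{J79}, and the outcome is the description of \cite{Soe}, \cite{Fie}. The map $e^h\mapsto\exp(h)$ makes this ring a flat $S_0$-algebra and sends $e^{\alpha^\vee}-1$ to a unit multiple of $\alpha^\vee$. So both blocks are described by the same algebra $\sC(\Psi,J)$ and the same modules $\mathsf M_w$.

(2) We compute $\cZ$ and $\BS_\uw$ over the flat $S_0$-algebra $R$. Besides its diagonal $R$-algebra structure, $\cZ$ receives the homomorphism $\iota\colon R\to\cZ$, $r\mapsto(w(r))_w$. So $\cZ$-modules are $R$-bimodules, with $\iota$ giving the right action.

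Let $s=s_\alpha$ be a simple reflection of $W_\lambda$. Choose a coweight $\varpi$ with $(\alpha,\varpi)=1$ and put $c=\iota(e^\varpi)$. For $z\in\cZ$ set
\[
 b_w=\frac{z_w-z_{ws}}{c_w-c_{ws}} .
\]
The denominator is a unit multiple of $\pi_{w\alpha}$, so $b_w=b_{ws}\in R$. For $\beta\ne\pm w\alpha$ the denominator is coprime to $\pi_\beta$. As numerator and denominator satisfy the congruence for $\beta$, so does $b$. Hence $b$ and $z-bc$ lie in $\cZ^{\{s\}}$, and $1,c$ is a basis of $\cZ$ over $\cZ^{\{s\}}$. In the same way, $1,e^\varpi$ is a basis of $R$ over $R^s$.

Taking the coefficient of $c$ is a Frobenius form on $\cZ$ over $\cZ^{\{s\}}$. Therefore
\[
 \Hom_{\cZ^{\{s\}}}(\cZ,M)\cong M\ot_{\cZ^{\{s\}}}\cZ\cong M\ot_{R^s}R ,
\]
and $\BS_\uw\cong R_\uw$. Bimodule maps between these torsion-free modules are $\cZ$-linear, because $\iota(R)$ spans $\mathrm{Frac}(R)^{W_\lambda}$ by linear independence of characters.

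Interchanging the two sides of a bimodule reverses the word. So (G1) identifies $\sC(\Psi,\emptyset)$ with $k\ot\End(\bigoplus_w\cT_{\uw^{\mathrm{rev}}})$. By (G2) and extension of scalars, this is the endomorphism algebra of a projective generator of $\Perv(\Fl_\lambda,k)$. Together with Theorem \ref{thm:algebra} this gives the equivalence.

We may take $\mu=\xi$. The module $\sP[w\mu]$ is the only indecomposable summand of $\sP_\uw$ which does not occur for a shorter element. So it corresponds to $\cT_{w^{-1}}$, and hence to $\mathcal P_{w^\circ}$. This matches the simple objects. The Verma flag of $\sP[w\mu]$ involves only weights $x\mu$ with $x\le w$. So $\cO_\lambda$ is a highest weight category for the opposite Bruhat order, with the Verma modules as standard objects. Standard objects are determined by the order, and $w\mapsto w^\circ$ reverses the Bruhat order.
\end{proof}

\subsection{Characters of simple highest weight modules}
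\begin{thm}\label{thm:char}
Formula \eqref{eq:char} holds for every dominant $\lambda\in\Lambda$ and every $x\in W_\lambda$ which is longest in $xW_J$.
\end{thm}
\begin{proof}
Let $\lambda$ be regular. If $\chr k=0$, use Theorem \ref{thm:equiv}(1) and the Kazhdan--Lusztig conjecture, proved in \cite{BB}, \cite{BK}. If $\chr k>0$, use Theorem \ref{thm:equiv}(2) and the identity $[\IC_w]=\sum_y(-1)^{\ell(w)-\ell(y)}\chi^k_{y,w}[\Delta_y]$, obtained by comparing Euler characteristics of stalks.

In general, let $\nu=\xi$ and apply $\sT$ to the formula for $L[x\mu]$. It suffices to show that $\sT L[x\mu]=L[x\nu]$. For any $y$, the module $\sT L[y\mu]$ is a quotient of $M_k[y\nu]$. If it has a nonzero singular vector of weight $w\nu$, then $\Hom(\sT'M_k[w\nu],L[y\mu])\ne0$. By Lemma \ref{lem:T}(1) this forces $w\nu=y\nu$. So $\sT L[y\mu]$ is either $0$ or $L[y\nu]$.

As $\sT M_k[x\mu]=M_k[x\nu]$, some composition factor $L[y\mu]$ of $M_k[x\mu]$ is sent to $L[x\nu]$. Then $y\in xW_J$ and $y\mu\le x\mu$. Since $x$ is longest in its coset, $y=x$.
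\end{proof}

\begin{rema}\label{rem:p}
The characters depend on $\chr k$. In type $DII$ with $N=3$ and $\lambda=0$, the variety $\Fl_\lambda$ is a $\mathbb P^1$-bundle over a three-dimensional quadric. The preimage of a tangent hyperplane section is a Schubert variety with transverse singularity $\mathbb C^2/\{\pm1\}$, whose link is $\mathbb{RP}^3$. On its singular locus, $\chi^k_{y,w}$ is $0$ if $\chr k=2$ and $1$ otherwise.

If $p=\chr k$ is good for $\Phi_\lambda$ and $\lambda$ is regular dominant, then Theorem \ref{thm:equiv}(2) and \cite[Theorem 2.2]{AR} give
\[
 [M(x\bullet\lambda):L(y\bullet\lambda)]={}^pP_{x,y}(1),
\]
where ${}^pP_{x,y}$ is the $p$-Kazhdan--Lusztig polynomial of the Langlands dual flag variety. By \cite{Wil}, applied to $A_{N-2}\subset B_{N-1}$, no lower bound on $p$ which is polynomial in $N$ guarantees the ordinary Kazhdan--Lusztig formula in type $DII$.
\end{rema}

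\subsection{Finite dimensional representations}
Let $\sigma_h\in H=k[Q^\vee/2Q^\vee]$ be the image of $h\in Q^\vee$. There is a Hopf algebra homomorphism $U\to H$ which kills all $E_i$ and $F_i$, sends $K_j$ to $\sigma_{\alpha_j}$ for $j\in X$, and sends the other $K_i$ to $1$. A $\cB$-module is of type $\mathbf 1$ if it is a weight module with weights in $P$.

\begin{thm}\label{thm:fd}
\begin{enumerate}
\item Let $\lambda\in P^+$. Then $\ch L(\lambda)$ is given by Weyl's formula for $\kfrak$. The maximal proper submodule of $M(\lambda)$ is generated by the vectors $f_\gamma^{(\lambda,\gamma^\vee)+1}v_\lambda$ for simple $\gamma$.
\item The functor $(N_\lambda)\mapsto\bigoplus_\lambda L(\lambda)\ot N_\lambda$ is an equivalence from $\bigoplus_{\lambda\in P^+}H\text{-}\mathrm{mod}_f$ to $\cB\text{-}\mathrm{mod}_f$.
\item The category $\cB\text{-}\mathrm{mod}_f$ is semisimple if and only if $\chr k\ne2$.
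\end{enumerate}
\end{thm}
\begin{proof}
(1) Take $x=1$ in \eqref{eq:char}. The corresponding Schubert variety is the smooth variety $\Fl_\lambda$, so all $\chi^k_{y^\circ,w_0}$ equal $1$. This is Weyl's formula.

Let $\lambda'\in P$, and suppose that $L(\lambda')$ has finitely many weights in $\lambda'+\Z\gamma$ for each simple $\gamma$. Then $D_{r\gamma}(\lambda')=0$ for large $r$, so $\lambda'\in P^+$ by Lemma \ref{lem:rank1}. By the first paragraph of the proof of Lemma \ref{lem:reflect}, this applies to every composition factor of the quotient of $M(\lambda)$ by the given vectors. The orbit $W\bullet\lambda$ meets $P^+$ only in $\lambda$, so this quotient is $L(\lambda)$.

(2) First let $M\neq0$ be finite dimensional of type $\mathbf 1$ and contained in one block. By the preceding paragraph, this block is $\cO_\lambda$ for some $\lambda\in P^+$, and all composition factors of $M$ are $L(\lambda)$. The map $M(\lambda)\ot M_\lambda\to M$ is therefore surjective and factors through $L(\lambda)\ot M_\lambda$. So finite dimensional modules of type $\mathbf 1$ are direct sums of modules $L(\lambda)$ with $\lambda\in P^+$.

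Now let $M$ be any finite dimensional module. For $j\in X$ and large $r$, it is killed by $\prod_{|a|<r}(K_j^2-q^{2a})$. This is shown in the proof of \cite[Proposition 2.3]{J96}, in a step which is valid in every characteristic. Hence $M=\bigoplus_{\eta\in P}M^{(\eta)}$, where $K_h^2$ acts on $M^{(\eta)}$ by $q^{2(\eta,h)}$. Let $\sigma_h$ act on $M^{(\eta)}$ by $q^{-(\eta,h)}K_h$. This action commutes with $\cB$ and makes $M$ functorially a $\cB\ot H$-module.

The coproduct induces a coaction $\delta\colon\cB\to\cB\ot H$, and $\phi(b\ot\sigma)=\delta(b)(1\ot\sigma)$ is an involutive automorphism of $\cB\ot H$. The element $\phi(K_h\ot1)=K_h\ot\sigma_h$ acts on $M^{(\eta)}$ by $q^{(\eta,h)}$. So the pullback $\phi^*M$ is of type $\mathbf 1$ over $\cB$. It is therefore the direct sum of the external tensor products of $L(\lambda)$ with the $H$-modules $N_\lambda=\Hom_\cB(L(\lambda),\phi^*M)$.

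Pulling back along $\phi$ once more gives $M\cong\bigoplus_\lambda L(\lambda)\ot N_\lambda$. Conversely, on $L(\lambda)\ot N$ the operator $\sigma_h$ defined above is $1\ot\sigma_h$. So $M\mapsto(N_\lambda)$ is a quasi-inverse.

(3) The algebra $H$ is semisimple if and only if $\chr k\ne2$.
\end{proof}

\begin{rema}
In characteristic $2$ the elements $K_h$ need not act diagonalisably on a finite dimensional module. In that case \cite[Section 5.1]{KS} should be read as concerning weight modules; the classification of simple modules given there is unaffected. Theorem \ref{thm:fd} also shows that finite dimensional simple $\cB$-modules are absolutely simple, which gives the case $EIV$ of \cite[Conjecture F]{KM}.
\end{rema}

\end{document}
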